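# An elementary proof of multilevel concentration for polynomials in the Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adamczak, Kotowski, Polaczyk and Strzelecki proved that, under Dobrushin's condition, polynomials of Ising spins satisfy tail bounds of the same form as Gaussian polynomials. We give a short, self-contained proof. Adding Gaussian noise to the spins preserves the mean of every multilinear polynomial, and it turns the spin vector into a Lipschitz image of a Gaussian vector. This reduces the theorem to Latała's moment bound for Gaussian chaoses, which we prove by integration by parts and Hölder's inequality. The proof uses no entropy, chaining or estimate for a random supremum, and it needs no bound on the external field.

## 1. Introduction

### The theorem

Let $J$ be a symmetric $n\times n$ matrix with zero diagonal, and let $h\in\mathbb R^n$. The Ising model is the probability measure

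$$
\mu(x)\propto\exp\Big(\tfrac12\langle Jx,x\rangle-\langle h,x\rangle\Big),\qquad x\in\{-1,1\}^n. \tag{1}
$$

Dobrushin's condition is

$$
\max_i\sum_j|J_{ij}|\le 1-\rho\qquad\text{for some }\rho\in(0,1]. \tag{2}
$$

A polynomial is *tetrahedral* if it is affine in each variable. Every function on $\{-1,1\}^n$ extends uniquely to such a polynomial. We write $\nabla^kf$ for the tensor of its partial derivatives of order $k$.

The Euclidean norm of a vector or array is $|\cdot|$, and $\|W\|_p=(\mathbb E|W|^p)^{1/p}$ for a random scalar or array $W$. Let $P_k$ be the set of partitions of $[k]=\{1,\dots,k\}$ into nonempty blocks. For $\mathbf i\in[n]^k$ and $I\subseteq[k]$, put $\mathbf i_I=(i_j)_{j\in I}$. For a tensor $A=(a_{\mathbf i})_{\mathbf i\in[n]^k}$ and a partition $\mathcal I\in P_k$ with $|\mathcal I|$ blocks, define

$$
\|A\|_{\mathcal I}=\sup\Big\{\sum_{\mathbf i}a_{\mathbf i}\prod_{I\in\mathcal I}x^{I}_{\mathbf i_I}\ :\ |x^I|\le1\text{ for all }I\in\mathcal I\Big\}.
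$$

We use the convention $t/0=\infty$.

**Theorem 1.** *Let $X$ have law (1), where $J$ satisfies (2) and $h$ is arbitrary. For every tetrahedral polynomial $f$ of degree at most $d$ and every $t>0$,*

$$
\mathbb P\big(|f(X)-\mathbb Ef(X)|\ge t\big)\le2\exp\Big(-c_d\,\rho^d\min_{1\le k\le d}\ \min_{\mathcal I\in P_k}\Big(\frac{t}{\|\mathbb E\nabla^kf(X)\|_{\mathcal I}}\Big)^{2/|\mathcal I|}\Big),
$$

*where $c_d>0$ depends only on $d$.*

This contains the main theorem of [1] (Theorem 2.2 there). That theorem also assumes $\max_i|h_i|\le\alpha$, and its constant depends on $d$, $\rho$ and $\alpha$.

### Previous proofs

Weaker bounds for polynomials were obtained in [7, 11, 12]. The proof in [1] applies an iteration of Adamczak and Wolff [3] to two substantial inputs.

The first input is a moment inequality for the spins. It starts from Marton's approximate tensorization of entropy [16]. From this, Götze, Sambale and Sinulis [12] derive a logarithmic Sobolev inequality, and then moment bounds by the method of Aida and Stroock [5]. A later route to such bounds goes through modified log-Sobolev and Beckner inequalities [2].

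The second input is Latała's theorem on Gaussian chaoses [14]. Its original proof, and Lehec's [15], use chaining. The simplest proof I know of is Aden-Ali's [4], whose method was recently extended to other distributions by Meller [17]. It bounds the expected injective norm of a random tensor by the PAC-Bayesian lemma, applies Gaussian concentration to that norm, and inducts on the order of the chaos.

To my knowledge, the simplest existing proof is therefore that of [1], with [4] in place of [14].

### What is new

The proof below replaces both inputs by short direct arguments.

1. **No functional inequality for the spins is needed.** We replace $X$ by $Y=X+\rho^{-1/2}G$, where $G$ is standard Gaussian. This leaves the tensors $\mathbb E\nabla^kf$ unchanged and can only increase the centered $L^p$ norms of $f$. An ordinary differential equation shows that $Y$ is a Lipschitz image of a Gaussian vector. The only fact used about the Ising model is a covariance bound.

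2. **Latała's upper bound follows from one moment identity** (Lemma 4). The partitions arise from the chain rule, and the norms $\|\cdot\|_{\mathcal I}$ are applied only to the deterministic tensor. The expected norm of a random tensor, which is the central difficulty in [4, 14, 15], never appears.

As by-products, the hypothesis on $h$ disappears, the constants are explicit, and the result extends to a larger class of measures (Theorem 2).

The other ingredients are known, and we prove them in full. Lemma 1 is a form of the classical Dobrushin–Föllmer covariance estimate [10]. Lemma 2 uses a version of the Kim–Milman flow [13]; see [18] for its Lipschitz properties, including for Gaussian mixtures. Lemma 3 is the Maurey–Pisier argument [19]. The iteration in Section 5 is that of [3]. Gaussian smoothing has been used in other ways for spin systems [6, 9] and for multilinear forms [4].

Throughout, $G,G',G_1,G_2,\dots$ are independent standard Gaussian vectors in $\mathbb R^n$, independent of $X$. We write $\gamma_p$ for the $L^p$ norm of a standard Gaussian variable, so that $\|\langle a,G\rangle\|_p=\gamma_p|a|$.

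## 2. The covariance bound

**Lemma 1.** *Under (2), for every $h$ and every $j$,*

$$
\sum_i|\operatorname{Cov}(X_j,X_i)|\le1/\rho.
$$

*In particular, $\|\operatorname{Cov}(X)\|_{\rm op}\le1/\rho$.*

*Proof.* We use induction on $n$. The case $n=1$ is clear.

Fix $j$. For $s\in[-1,1]$, let $\nu_s$ be the probability measure on the other $n-1$ spins obtained by putting $x_j=s$ in (1). It is an Ising model satisfying (2), with field $(h_k-sJ_{jk})_{k\ne j}$. For $i\ne j$, let $a_i(s)$ be the mean of $x_i$ under $\nu_s$. Then

$$
a_i'(s)=\sum_{k\ne j}J_{jk}\operatorname{Cov}_{\nu_s}(x_k,x_i),
$$

so the induction hypothesis gives $\sum_{i\ne j}|a_i'(s)|\le(1-\rho)/\rho$.

Since $X_j=\pm1$, the conditional mean $\mathbb E[X_i\mid X_j]=a_i(X_j)$ is an affine function of $X_j$ with slope $\frac12\int_{-1}^1a_i'(s)\,ds$. Hence

$$
\sum_i|\operatorname{Cov}(X_j,X_i)|\le\operatorname{Var}(X_j)\Big(1+\frac12\int_{-1}^1\sum_{i\ne j}|a_i'(s)|\,ds\Big)\le1+\frac{1-\rho}{\rho}=\frac1\rho .
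$$

Finally, the operator norm of a symmetric matrix is at most its largest absolute row sum. ∎

For any random vector $X$ in $\{-1,1\}^n$, define

$$
m(\theta)=\frac{\mathbb E\,Xe^{\langle\theta,X\rangle}}{\mathbb E\,e^{\langle\theta,X\rangle}},\qquad\theta\in\mathbb R^n.
$$

The Jacobian of $m$ at $\theta$ is the covariance matrix of the law of $X$ tilted by $e^{\langle\theta,x\rangle}$. Tilting an Ising model only changes its field. Thus Lemma 1 shows that, with $K=1/\rho$,

$$
m\text{ is }K\text{-Lipschitz}. \tag{3}
$$

From now on we assume only that $X$ takes values in $\{-1,1\}^n$ and satisfies (3) for some $K>0$.

## 3. Adding Gaussian noise

Put $Y=X+\sqrt K\,G$.

**Lemma 2.** *There is a smooth $\sqrt{eK}$-Lipschitz map $T:\mathbb R^n\to\mathbb R^n$ such that $T(G)$ has the law of $Y$.*

*Proof.* For $s\in[0,1]$, let $Y_s=sX+\sqrt K\,G$. Given $Y_s=y$, the probability that $X=x$ is proportional to $\mathbb P(X=x)\,e^{-|y-sx|^2/(2K)}$. Since $|x|^2=n$ on the cube, it follows that

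$$
\mathbb E[X\mid Y_s]=v_s(Y_s),\qquad\text{where }v_s(y)=m(sy/K).
$$

The field $v_s(y)$ is bounded and smooth in $(s,y)$. By (3), it is $s$-Lipschitz in $y$.

Let $\Phi_s(y)$ be the value at time $1$ of the solution of $z'(r)=v_r(z(r))$ with $z(s)=y$. It is smooth in $(s,y)$. By Grönwall's inequality, its Lipschitz constant in $y$ is at most $\exp\int_s^1r\,dr\le\sqrt e$.

Take $\varphi\in C_c^\infty(\mathbb R^n)$ and put $u_s=\varphi\circ\Phi_s$. This function is constant along solutions of the differential equation, so $\partial_su_s=-\langle\nabla u_s,v_s\rangle$. Both $\nabla u_s$ and $\partial_su_s$ are bounded, so we may differentiate under the expectation:

$$
\frac{d}{ds}\mathbb E\,u_s(Y_s)=\mathbb E\big\langle\nabla u_s(Y_s),\,X-v_s(Y_s)\big\rangle=0.
$$

Comparing $s=1$ with $s=0$ gives $\mathbb E\varphi(Y)=\mathbb E\varphi(\Phi_0(\sqrt K\,G))$. Take $T(y)=\Phi_0(\sqrt K\,y)$. ∎

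**Lemma 3.** *Let $L=\frac\pi2\sqrt{eK}$. For every polynomial $g$ and every $p\ge1$,*

$$
\|g(Y)-\mathbb Eg(Y)\|_p\le L\,\|\langle\nabla g(Y),G'\rangle\|_p .
$$

*Proof.* Let $F=g\circ T$, so that $|\nabla F|\le\sqrt{eK}\,|(\nabla g)\circ T|$. Put

$$
U_\phi=G\sin\phi+G'\cos\phi,\qquad V_\phi=G\cos\phi-G'\sin\phi.
$$

For each $\phi$, the pair $(U_\phi,V_\phi)$ has the law of $(G,G')$. Also,

$$
F(G)-F(G')=\int_0^{\pi/2}\langle\nabla F(U_\phi),V_\phi\rangle\,d\phi .
$$

By the inequalities of Jensen and Minkowski,

$$
\|g(Y)-\mathbb Eg(Y)\|_p\le\|F(G)-F(G')\|_p\le\frac\pi2\gamma_p\|\nabla F(G)\|_p\le L\gamma_p\|\nabla g(Y)\|_p.
$$

The last expression equals $L\|\langle\nabla g(Y),G'\rangle\|_p$. ∎

## 4. Latała's bound by integration by parts

**Lemma 4.** *Let $A=(a_{\mathbf i})_{\mathbf i\in[n]^k}$, write $G_j=(g_{j,i})_{i\le n}$, and put*

$$
Z=\langle A,G_1\otimes\dots\otimes G_k\rangle=\sum_{\mathbf i}a_{\mathbf i}\,g_{1,i_1}\cdots g_{k,i_k}.
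$$

*Then, for every even integer $p\ge2$,*

$$
\|Z\|_p\le\sum_{\mathcal I\in P_k}(ep)^{|\mathcal I|/2}\|A\|_{\mathcal I}.
$$

*Proof.* We may assume that $\|Z\|_p>0$. For nonempty $I\subseteq[k]$, define the random array $D_I$ by

$$
(D_I)_{\mathbf i_I}=\Big(\prod_{j\in I}\frac{\partial}{\partial g_{j,i_j}}\Big)Z=\sum_{\mathbf i_{[k]\setminus I}}a_{\mathbf i}\prod_{l\notin I}g_{l,i_l}.
$$

We first show that

$$
\|D_I\|_p\le\sqrt{e/p}\;\|Z\|_p. \tag{4}
$$

Choose $j\in I$. We have $Z=\langle D_{\{j\}},G_j\rangle$, and $D_{\{j\}}$ is independent of $G_j$. Hence $\|Z\|_p=\gamma_p\|D_{\{j\}}\|_p$. The monomials $\prod_{l\in I\setminus\{j\}}g_{l,i_l}$ are orthonormal, so

$$
|D_I|^2=\mathbb E\big[\,|D_{\{j\}}|^2\ \big|\ (G_l)_{l\notin I}\big].
$$

Jensen's inequality gives $\|D_I\|_p\le\|D_{\{j\}}\|_p=\|Z\|_p/\gamma_p$. This proves (4), because concavity of the logarithm gives

$$
\log\gamma_p^p=\sum_{l=1}^{p/2}\log(2l-1)\ge\frac12\int_0^p\log x\,dx=\frac p2\log\frac pe .
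$$

Now write $Z^p=Z\cdot Z^{p-1}$ and expand the first factor. Each of its monomials contains $k$ distinct independent Gaussian variables. Apply the identity $\mathbb E[g\,\psi(g)]=\mathbb E\psi'(g)$ to each of them, and then use the chain rule:

$$
\begin{aligned}
\mathbb EZ^p&=\sum_{\mathbf i}a_{\mathbf i}\,\mathbb E\,\frac{\partial^k(Z^{p-1})}{\partial g_{1,i_1}\cdots\partial g_{k,i_k}}\\
&=\sum_{\substack{\mathcal I\in P_k\\|\mathcal I|<p}}(p-1)(p-2)\cdots(p-|\mathcal I|)\ \mathbb E\Big[Z^{p-1-|\mathcal I|}\sum_{\mathbf i}a_{\mathbf i}\prod_{I\in\mathcal I}(D_I)_{\mathbf i_I}\Big].
\end{aligned} \tag{5}
$$

To see the second equality, note that each successive derivative either falls on the power of $Z$, which starts a new block, or falls on an existing factor $D_I$, which enlarges that block.

By the definition of $\|A\|_{\mathcal I}$, the inner sum in (5) is at most $\|A\|_{\mathcal I}\prod_{I\in\mathcal I}|D_I|$ in absolute value. Hölder's inequality, applied to $p-1$ factors in $L^p$, and (4) give

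$$
\mathbb E\Big[|Z|^{p-1-|\mathcal I|}\prod_{I\in\mathcal I}|D_I|\Big]\le\|Z\|_p^{p-1-|\mathcal I|}\prod_{I\in\mathcal I}\|D_I\|_p\le(e/p)^{|\mathcal I|/2}\,\|Z\|_p^{p-1}.
$$

Since $p$ is even, (5) now yields

$$
\|Z\|_p^p\le\|Z\|_p^{p-1}\sum_{\mathcal I\in P_k}p^{|\mathcal I|}(e/p)^{|\mathcal I|/2}\|A\|_{\mathcal I}.
$$

Divide by $\|Z\|_p^{p-1}$. ∎

Rounding $p$ up to an even integer gives Latała's upper bound for all real $p\ge2$, with $2ep$ in place of $ep$. We need only even $p$.

## 5. Proof of the main theorem

We prove the following more general statement.

**Theorem 2.** *Let $X$ be a random vector in $\{-1,1\}^n$ satisfying (3). Let $f$ be a tetrahedral polynomial of degree at most $d$, and put $A_k=\mathbb E\nabla^kf(X)$. For every even integer $p\ge2$,*

$$
\|f(X)-\mathbb Ef(X)\|_p\le\sum_{k=1}^d(20K)^{k/2}\sum_{\mathcal I\in P_k}p^{|\mathcal I|/2}\|A_k\|_{\mathcal I}. \tag{6}
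$$

*Moreover, there is $c_d>0$, depending only on $d$, such that for every $t>0$,*

$$
\mathbb P\big(|f(X)-\mathbb Ef(X)|\ge t\big)\le2e^{-c_d\eta},\qquad\text{where }\ \eta=\min_{1\le k\le d}\ \min_{\mathcal I\in P_k}\Big(\frac{t}{K^{k/2}\|A_k\|_{\mathcal I}}\Big)^{2/|\mathcal I|}. \tag{7}
$$

*Proof.* **Step 1: replace $X$ by $Y$.** The coordinates of $G$ are independent and centered. Hence $\mathbb E[g(Y)\mid X]=g(X)$ for every tetrahedral polynomial $g$. This applies to $f$ and to all its partial derivatives. Together with Jensen's inequality, it gives

$$
\mathbb E\nabla^kf(Y)=A_k,\qquad\|f(X)-\mathbb Ef(X)\|_p\le\|f(Y)-\mathbb Ef(Y)\|_p .
$$

**Step 2: iterate Lemma 3.** Put

$$
R_k=\langle\nabla^kf(Y),G_1\otimes\dots\otimes G_k\rangle,\qquad Z_k=\langle A_k,G_1\otimes\dots\otimes G_k\rangle .
$$

Lemma 3 gives $\|f(Y)-\mathbb Ef(Y)\|_p\le L\|R_1\|_p$. For fixed $G_1,\dots,G_k$, the variable $R_k$ is a polynomial in $Y$ with mean $Z_k$. Apply Lemma 3 to this polynomial with $G'=G_{k+1}$, take $p$-th powers, and integrate over $G_1,\dots,G_k$. This gives $\|R_k-Z_k\|_p\le L\|R_{k+1}\|_p$, and so

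$$
\|R_k\|_p\le\|Z_k\|_p+L\|R_{k+1}\|_p .
$$

Since $R_{d+1}=0$, we obtain

$$
\|f(X)-\mathbb Ef(X)\|_p\le\sum_{k=1}^dL^k\|Z_k\|_p .
$$

Lemma 4 now gives (6), because $|\mathcal I|\le k$ and $eL^2=\pi^2e^2K/4<20K$.

**Step 3: pass to tails.** If all the $A_k$ vanish, then $f(X)$ is almost surely constant by (6). So assume that $\eta<\infty$. Put

$$
B=\sum_{k=1}^d20^{k/2}|P_k|,\qquad q=\frac{\eta}{(eB)^2}.
$$

Suppose first that $q\ge2$, and choose an even integer $p\in[q/2,q]$. By the definition of $\eta$, we have $K^{k/2}\|A_k\|_{\mathcal I}\le t\,\eta^{-|\mathcal I|/2}$. Since $p\le\eta$, inequality (6) gives

$$
\|f(X)-\mathbb Ef(X)\|_p\le Bt\sqrt{p/\eta}\le t/e .
$$

By Markov's inequality, the probability in (7) is at most $e^{-p}\le e^{-q/2}$.

If $q<2$, then $2e^{-q/3}>1$. In both cases the probability is at most $2e^{-q/3}$. This is (7) with $c_d=1/(3e^2B^2)$. ∎

*Proof of Theorem 1.* By Lemma 1, condition (3) holds with $K=1/\rho$. Apply (7) and note that $K^{-k/|\mathcal I|}=\rho^{k/|\mathcal I|}\ge\rho^d$. ∎

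## 6. Other measures covered by the proof

Condition (3) is what Eldan and Shamir [9] call $K$-semi-log-concavity. Known covariance bounds therefore give further cases of Theorem 2. The results quoted in this section were not used above.

- **Ferromagnets.** Suppose that all $J_{ij}\ge0$. The FKG inequality and the inequality of Ding, Song and Sun [8] give $0\le\operatorname{Cov}_h(X_i,X_j)\le\mathbb E_{h=0}X_iX_j$ for every field $h$. Thus Theorem 2 holds without (2), with $K$ equal to the zero-field susceptibility $\max_i\sum_j\mathbb E_{h=0}X_iX_j$.

- **Rayleigh measures.** These are the laws on the cube whose distinct coordinates have nonpositive covariances under every exponential tilt. They satisfy (3) with $K=2$, by [9, Section 1.2].

## References

1. R. Adamczak, M. Kotowski, B. Polaczyk, M. Strzelecki, *A note on concentration for polynomials in the Ising model*, Electron. J. Probab. 24 (2019), no. 42. arXiv:1809.03187.
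2. R. Adamczak, B. Polaczyk, M. Strzelecki, *Modified log-Sobolev inequalities, Beckner inequalities and moment estimates*, arXiv:2007.10209.
3. R. Adamczak, P. Wolff, *Concentration inequalities for non-Lipschitz functions with bounded derivatives of higher order*, Probab. Theory Related Fields 162 (2015). arXiv:1304.1826.
4. I. Aden-Ali, *On the injective norm of sums of random tensors and the moments of Gaussian chaoses*, arXiv:2503.10580.
5. S. Aida, D. Stroock, *Moment estimates derived from Poincaré and logarithmic Sobolev inequalities*, Math. Res. Lett. 1 (1994).
6. R. Bauerschmidt, T. Bodineau, *A very simple proof of the LSI for high temperature spin systems*, J. Funct. Anal. 276 (2019).
7. C. Daskalakis, N. Dikkala, G. Kamath, *Concentration of multilinear functions of the Ising model with applications to network data*, arXiv:1710.04170.
8. J. Ding, J. Song, R. Sun, *A new correlation inequality for Ising models with external fields*, arXiv:2107.09243.
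9. R. Eldan, O. Shamir, *Log concavity and concentration of Lipschitz functions on the Boolean hypercube*, arXiv:2007.13108.
10. H. Föllmer, *A covariance estimate for Gibbs measures*, J. Funct. Anal. 46 (1982).
11. R. Gheissari, E. Lubetzky, Y. Peres, *Concentration inequalities for polynomials of contracting Ising models*, arXiv:1706.00121.
12. F. Götze, H. Sambale, A. Sinulis, *Higher order concentration for functions of weakly dependent random variables*, arXiv:1801.06348.
13. Y.-H. Kim, E. Milman, *A generalization of Caffarelli's contraction theorem via (reverse) heat flow*, Math. Ann. 354 (2012).
14. R. Latała, *Estimates of moments and tails of Gaussian chaoses*, Ann. Probab. 34 (2006).
15. J. Lehec, *Moments of the Gaussian chaos*, Séminaire de Probabilités XLIII, Lecture Notes in Math. 2006, Springer, 2011. arXiv:1011.2139.
16. K. Marton, *Logarithmic Sobolev inequalities in discrete product spaces: a proof by a transportation cost distance*, arXiv:1507.02803.
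17. R. Meller, *Moment estimates for chaoses with regular moment growth*, arXiv:2610.05829.
18. D. Mikulincer, Y. Shenfeld, *On the Lipschitz properties of transportation along heat flows*, arXiv:2201.01382.
19. G. Pisier, *Probabilistic methods in the geometry of Banach spaces*, in Probability and Analysis (Varenna, 1985), Lecture Notes in Math. 1206, Springer, 1986.
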